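# A short proof of Green's formula for fractional-order pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grubb proved a Green's formula, with weighted Dirichlet and Neumann traces, for classical pseudodifferential operators of order $2a>0$ with even symbol. We give a short proof of the full theorem. Integration over the level sets of the distance function reduces it to an identity for one explicit function on the real line. The proof also identifies the boundary operator $B$ in the formula: it is always a differential operator, with a closed expression in terms of the principal and subprincipal symbols.

## 1. The theorem

### Setting

Let $a>0$. Let $P=\operatorname{Op}(p)$, with $p\in S^{2a}_{1,0}(\mathbb R^n\times\mathbb R^n)$, be classical and *even*. This means that $p\sim\sum_{j\ge0}p_j$, where $p_j$ is homogeneous of degree $2a-j$ in $\xi\neq0$ and
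$$p_j(x,-\xi)=(-1)^jp_j(x,\xi).$$
Ellipticity is not assumed.

Let $\Omega$ be a bounded smooth open subset of $\mathbb R^n$, or the half-space $\mathbb R^n_+$. Write $\Sigma=\partial\Omega$, $r^+$ for restriction to $\Omega$, and $e^+$ for extension by zero. Let $d$ be the signed distance to $\Sigma$, positive in $\Omega$. It is smooth in a collar $U=\{|d|<\eta\}\cong\Sigma\times(-\eta,\eta)$. There $\nu=\nabla d$ is a unit vector field extending the interior normal.

Let $\mathcal E$ be the space of compactly supported functions $u$ that vanish outside $\Omega$, are smooth in $\Omega$, and are such that $u/d^{a-1}$ is smooth up to $\Sigma$ in $U\cap\Omega$. The Dirichlet and Neumann traces of $u\in\mathcal E$ are
$$u_0=\gamma_0^{a-1}u=\Gamma(a)\,\frac{u}{d^{a-1}}\Big|_\Sigma,\qquad u_1=\gamma_1^{a-1}u=\Gamma(a+1)\,\partial_\nu\Big(\frac{u}{d^{a-1}}\Big)\Big|_\Sigma .\tag{1}$$

As usual, $\overline H^s(\Omega)=r^+H^s(\mathbb R^n)$. Its dual is $\dot H^{-s}(\overline\Omega)$, the space of elements of $H^{-s}(\mathbb R^n)$ supported in $\overline\Omega$. All pairings $\langle\cdot,\cdot\rangle$ are sesquilinear. Finally, $H^{(a-1)(s)}(\overline\Omega)$ is Hörmander's transmission space, as defined in [G15]. The properties of it that we use are listed in Section 2.

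Define the subprincipal symbol, and a function and two vector fields on $U$, by
$$p_{\rm sub}=p_1+\frac i2\sum_j\partial_{x_j}\partial_{\xi_j}p_0,$$
$$s_0(x)=p_0(x,\nu(x)),\qquad V(x)=(\nabla_\xi p_0)(x,\nu(x)),\qquad X=V-2a\,s_0\,\nu .$$
Euler's identity gives $\nu\cdot V=2as_0$, so $X$ is tangent to $\Sigma$. We write $Xf=X\cdot\nabla f$.

**Theorem.** *Let $s>a+\frac12$ and $u,v\in H^{(a-1)(s)}(\overline\Omega)$. Then*
$$\langle r^+Pu,v\rangle-\langle u,r^+P^*v\rangle=\int_\Sigma\big(s_0u_1\bar v_0-s_0u_0\bar v_1+(Bu_0)\bar v_0\big)\,dS,\tag{2}$$
*where $B$ is the differential operator on $\Sigma$, of order at most one, given by*
$$B=X+\tfrac12\operatorname{div}X+i\,p_{\rm sub}(x,\nu(x)).\tag{3}$$
*The brackets in (2) are the dualities between $\overline H^{\theta}(\Omega)$ and $\dot H^{-\theta}(\overline\Omega)$, where $\theta=\frac12-a+\varepsilon$ and $0<\varepsilon\le s-a-\frac12$. If also $s\ge2a$, they equal the absolutely convergent integrals $\int_\Omega Pu\,\bar v\,dx$ and $\int_\Omega u\,\overline{P^*v}\,dx$.*

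### Previous results

Integration by parts formulas involving only the leading boundary value of each function are due to Ros-Oton and Serra [RS], Abatangelo [A], Ros-Oton, Serra and Valdinoci [RSV], and Grubb [G16].

Formula (2) is Grubb's theorem [G18, Theorems 4.1 and 4.4]. There $B$ is a first-order pseudodifferential operator depending on the first two terms of the symbol. Her proof splits off Poisson parts of $u$ and $v$ on the half-space. It evaluates the resulting eight terms using an extension of the Boutet de Monvel calculus and an identity from [G16]. It then passes to curved domains with a specially constructed cover and partition of unity.

Starting from that theorem, [G20] studies $B$ for powers of second-order operators and shows that $B=0$ for $(-\Delta)^a$. The paper [G21] adapts the method to nonsymmetric translation-invariant operators on a half-space. For $0<a<1$ and translation-invariant operators with even homogeneous kernels, Barrios, Ros-Oton and Weidner [BRW] prove weighted energy identities with oblique boundary derivatives by real-variable methods. From these they recover (2) for $(-\Delta)^a$ on a half-space. I know of no proof of the general theorem other than that of [G18].

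### What is new

1. **The proof.** It consists of one lemma on the real line and the coarea formula, together with the ordinary symbol calculus. It uses no Boutet de Monvel calculus, no Poisson operators, and no earlier fractional integration by parts formula. Flat and curved boundaries are treated at once. No result of [G18] is used.
2. **Formula (3).** It gives $B$ for every $P$ and $\Omega$, and shows that $B$ is always local. This corrects the statement in [G20] that $B$ can be nonlocal; see Section 5.

The factors $(1\pm\partial_t)^a$ used below are the one-dimensional case of the order-reducing operators in [E] and [G18, §3]. A reduction to a one-dimensional computation also occurs, in a different form, in [RS]. The operator $T$ in Step 2 is the transport operator of geometrical optics [DH].

## 2. Quoted facts

**Function spaces.** The following facts from [G15, §§1, 4, 5] give the terms of (2) their meaning. Let $s>a+\frac12$ and $\varepsilon>0$.

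* **(F1)** $\mathcal E$ is a dense subspace of $H^{(a-1)(s)}(\overline\Omega)$, which embeds continuously in $\dot H^{a-1/2-\varepsilon}(\overline\Omega)$.
* **(F2)** $r^+P$ and $r^+P^*$ are continuous from $H^{(a-1)(s)}(\overline\Omega)$ to $\overline H^{s-2a}(\Omega)$. Taking $s$ large, we see that $Pu$ and $P^*u$ are smooth and bounded on $\Omega$ when $u\in\mathcal E$.
* **(F3)** For $j=0,1$, the trace $u\mapsto u_j$ extends to a continuous map from $H^{(a-1)(s)}(\overline\Omega)$ to $H^{s-a+1/2-j}(\Sigma)$.

For the last sentence of the Theorem only, we also use the following consequence of [G15, Theorem 5.4].

* **(F4)** $H^{(a-1)(s)}(\overline\Omega)\subset e^+d^{a-1}\overline H^1(\Omega)+e^+L^2(\Omega)$.

**Symbol calculus.** We use the composition formula and the Sobolev continuity of operators with symbols in $S^m=S^m_{1,0}$ [H, §18.1]. We also use the standard formula for the action of $P$ on an oscillating function. For $f,g\in C_c^\infty(U)$, the left side below is a symbol of order $2a$ in $(x,\tau)\in\mathbb R^n\times\mathbb R$, and
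$$\bar g\,e^{-i\tau d}P(fe^{i\tau d})\sim\bar g\sum_\gamma\frac1{\gamma!}(\partial_\xi^\gamma p)(x,\tau\nu(x))\,D_y^\gamma\big(f(y)e^{i\tau\psi(x,y)}\big)\Big|_{y=x}.\tag{4}$$
Here $D=-i\partial$ and $\psi(x,y)=d(y)-d(x)-(y-x)\cdot\nu(x)$. Since $\psi$ vanishes to second order at $y=x$, the term with index $\gamma$ has order at most $2a-\lceil|\gamma|/2\rceil$.

Formula (4) is the change-of-variables formula [H, Theorem 18.1.17], with $d$ as last coordinate, at the covector $(0,\tau)$; see also [S, Theorem 18.1]. It does not matter whether the supports fit in one chart, since pieces of $f$ and $g$ with disjoint supports contribute a symbol of order $-\infty$.

## 3. A lemma on the real line

Put
$$h(t)=\frac{t^{a-1}e^{-t}}{\Gamma(a)}\quad(t>0),\qquad h(t)=0\quad(t\le0).$$
Then $\hat h(\tau)=(1+i\tau)^{-a}$, and $h\in L^1(\mathbb R)\cap H^{a-1}(\mathbb R)$. If $A$ is a pseudodifferential operator on $\mathbb R$ such that $Ah$ and $A^*h$ are bounded functions on $(0,\infty)$, define
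$$I(A)=\int_0^\infty\big(Ah\cdot h-h\cdot\overline{A^*h}\big)\,dt .$$

**Lemma.** *Let $A$ be such an operator. Suppose that for $|\tau|\ge1$ its symbol is*
$$|\tau|^{2a}\Big(\alpha(t)+\frac{\beta(t)}{i\tau}\Big)\quad\text{modulo }S^{2a-2},\tag{5}$$
*where $\alpha,\beta\in C_c^\infty(\mathbb R)$. Then $I(A)=\beta(0)-a\alpha'(0)$.*

*Proof.* Let $\Xi_\pm^r=\operatorname{Op}((1\pm i\tau)^r)$. In one dimension these are ordinary pseudodifferential operators of order $r$, and $(\Xi_+^r)^*=\Xi_-^r$. The formula for $\hat h$ gives
$$\Xi_+^ah=\delta,\qquad \Xi_+^{a-1}h=e^{-t}1_{t>0}.$$
The symbol $(1-i\tau)^r$ is holomorphic and polynomially bounded in the upper half-plane, so $\Xi_-^r$ preserves support in $(-\infty,0]$. Hence the restriction of $\Xi_-^rw$ to $t>0$ depends only on the restriction of $w$ to $t>0$.

Set $c=\beta-a\alpha'$ and
$$M=\Xi_-^a\,\alpha\,\Xi_+^a+\Xi_-^a\,c\,\Xi_+^{a-1}.$$
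By the composition formula, the symbol of $M$ is, modulo $S^{2a-2}$,
$$(1+\tau^2)^a\Big(\alpha-\frac{a\alpha'}{1-i\tau}+\frac{c}{1+i\tau}\Big).$$
This agrees with (5), because $a\alpha'+c=\beta$. Thus $R=A-M$ has order $2a-2$.

*The term $M$.* On $t>0$ we have
$$M^*h=\Xi_-^a(\bar\alpha\delta)+\Xi_-^{a-1}(\bar c\delta)=0,\qquad Mh=\Xi_-^a\big(\alpha\delta+ce^{-t}1_{t>0}\big)=\Xi_-^a(ce^{-t}).$$
Since $ce^{-t}\in C_c^\infty(\mathbb R)$, the last expression is a Schwartz function. Therefore
$$I(M)=\langle\Xi_-^a(ce^{-t}),h\rangle=\langle ce^{-t},\delta\rangle=c(0).$$

*The term $R$.* Both $R$ and $R^*$ map $H^{a-1}(\mathbb R)$ continuously to its dual $H^{1-a}(\mathbb R)$, so $\langle Rh,h\rangle=\langle h,R^*h\rangle$. By subtraction, $Rh$ and $R^*h$ are bounded on $(0,\infty)$. Translating $h$ to the right, mollifying and cutting off, we obtain $h_k\in C_c^\infty(0,\infty)$ with $h_k\to h$ in both $L^1$ and $H^{a-1}$. These two convergences give, in turn,
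$$I(R)=\lim_{k\to\infty}\big(\langle Rh,h_k\rangle-\langle h_k,R^*h\rangle\big)=\langle Rh,h\rangle-\langle h,R^*h\rangle=0 .$$
So $I(A)=I(M)=c(0)$. ∎

## 4. Proof of the Theorem

First let $u,v\in\mathcal E$. They are integrable, and $r^+Pu$ and $r^+P^*v$ lie in every $\overline H^N(\Omega)$ by (F2). So the left side of (2) is
$$G(u,v)=\int_\Omega\big(Pu\,\bar v-u\,\overline{P^*v}\big)\,dx .$$
If $u$ or $v$ belongs to $C_c^\infty(\Omega)$, then $G(u,v)=0$ by the definition of the adjoint, and the right side of (2) vanishes too. We may therefore assume that $u$ and $v$ are supported in $U$. They can then be written as
$$u=f\,h(d),\qquad v=g\,h(d),\qquad f,g\in C_c^\infty(U).$$
By (1), on $\Sigma$,
$$u_0=f,\quad u_1=a(\partial_\nu f-f),\qquad v_0=g,\quad v_1=a(\partial_\nu g-g).\tag{6}$$

### Step 1. Reduction to the line

For $\varphi\in\mathcal S(\mathbb R)$ define
$$A\varphi(t)=\int_{\{d=t\}}\bar g\,P\big(f\varphi(d)\big)\,dS .$$
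Insert the Fourier inversion formula for $\varphi$. This shows that $A=\operatorname{Op}(\sigma)$, where
$$\sigma(t,\tau)=\int_{\{d=t\}}\bar g\,e^{-i\tau d}P(fe^{i\tau d})\,dS .\tag{7}$$
The integrand is the symbol (4), which has compact $x$-support in the collar. Hence $\sigma\in S^{2a}(\mathbb R\times\mathbb R)$.

Since $|\nabla d|=1$, the coarea formula reads $dx=dS\,dt$. It gives
$$A^*\varphi(t)=\int_{\{d=t\}}\bar f\,P^*\big(g\varphi(d)\big)\,dS.$$
For $\varphi\in C_c^\infty(0,\infty)$ we have $g\varphi(d)\in C_c^\infty(\Omega)$, and
$$\langle Ah,\varphi\rangle=\langle h,A^*\varphi\rangle=\langle u,P^*(g\varphi(d))\rangle=\int_\Omega Pu\;\overline{g\varphi(d)}\,dx .$$
This computation, and the same one for $A^*$, show that for $t>0$
$$Ah(t)=\int_{\{d=t\}}\bar g\,Pu\,dS,\qquad A^*h(t)=\int_{\{d=t\}}\bar f\,P^*v\,dS .$$
Both functions are bounded by (F2). Applying the coarea formula once more, we get
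$$G(u,v)=I(A).\tag{8}$$

### Step 2. The symbol of $A$

Modulo $S^{2a-2}$, the expansion (4) equals
$$\bar g\Big((p_0+p_1)f-i\nabla_\xi p_0\cdot\nabla f-\frac{i\tau}2\sum_{j,k}(\partial_{\xi_j}\partial_{\xi_k}p_0)(\partial_j\partial_kd)\,f\Big),$$
with the symbols evaluated at $(x,\tau\nu(x))$. Homogeneity and evenness give, for both signs of $\tau$,
$$(\partial_\xi^\gamma p_j)(x,\tau\nu)=|\tau|^{2a}\,\tau^{-j-|\gamma|}\,(\partial_\xi^\gamma p_j)(x,\nu).\tag{9}$$
The expression therefore equals $|\tau|^{2a}\,\bar g\,\big(s_0f+(i\tau)^{-1}Tf\big)$, where
$$Tf=Vf+\Big(ip_1+\frac12\sum_{j,k}(\partial_{\xi_j}\partial_{\xi_k}p_0)\,\partial_j\partial_kd\Big)f=\Big(V+\tfrac12\operatorname{div}V+ip_{\rm sub}\Big)f .$$
Here the symbols are evaluated at $(x,\nu(x))$, and the second equality is the chain rule for $\operatorname{div}V$. By (7), $\sigma$ has the form (5) with
$$\alpha(t)=\int_{\{d=t\}}s_0f\bar g\,dS,\qquad\beta(t)=\int_{\{d=t\}}(Tf)\,\bar g\,dS .$$

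### Step 3. The formula on $\mathcal E$

By the divergence theorem, $\alpha(t)=\int_{\{d<t\}}\operatorname{div}(s_0f\bar g\,\nu)\,dx$. Hence
$$\alpha'(0)=\int_\Sigma\Big(s_0\,\partial_\nu f\,\bar g+s_0f\,\partial_\nu\bar g+\operatorname{div}(s_0\nu)f\bar g\Big)dS .$$
Since $V=2as_0\nu+X$, we have $T=2as_0\partial_\nu+a\operatorname{div}(s_0\nu)+B$ on $\Sigma$, with $B$ as in (3). Now (8) and the Lemma give
$$G(u,v)=\beta(0)-a\alpha'(0)=\int_\Sigma\Big(as_0\big(\partial_\nu f\,\bar g-f\,\partial_\nu\bar g\big)+(Bf)\,\bar g\Big)dS .$$
By (6), $a(\partial_\nu f\,\bar g-f\,\partial_\nu\bar g)=u_1\bar v_0-u_0\bar v_1$. This proves (2) for $u,v\in\mathcal E$.

### Step 4. Extension to $H^{(a-1)(s)}(\overline\Omega)$

The left side of (2) is continuous in $(u,v)$ by (F1) and (F2), because $s-2a\ge\theta$. The right side is continuous by (F3), which controls $u_0,v_0$ in $H^1(\Sigma)$ and $u_1,v_1$ in $L^2(\Sigma)$. Since $\mathcal E$ is dense, (2) holds in general.

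It remains to write the brackets as integrals when $s\ge2a$. Their values do not depend on $\varepsilon$, so we may take $\varepsilon$ small. If $a>\frac12$, then $u$, $v$, $r^+Pu$ and $r^+P^*v$ all lie in $L^2$, and the claim is immediate.

If $a\le\frac12$, take $\varepsilon<a$, so that $0<\theta<\frac12$, and put $\rho=\min(d,1)$ on $\Omega$. For $0\le\kappa<\frac12$, the space $C_c^\infty(\Omega)$ is dense in $\overline H^\kappa(\Omega)$, and Hardy's inequality
$$\|\rho^{-\kappa}w\|_{L^2(\Omega)}\le C\|w\|_{\overline H^\kappa(\Omega)}$$
holds [LM, Ch. 1, §11]. With $\kappa=\frac12-\varepsilon$, this inequality and (F4) give $\rho^\theta v\in L^2(\Omega)$. With $\kappa=\theta$, it then shows that $\int_\Omega w\bar v\,dx$ converges absolutely and is continuous in $w\in\overline H^\theta(\Omega)$. The integral equals $\langle w,v\rangle$ for $w\in C_c^\infty(\Omega)$, hence for all $w\in\overline H^\theta(\Omega)$, and in particular for $w=r^+Pu$. The other bracket is treated in the same way. ∎

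## 5. Remarks

**Examples.** If $p_0=|\xi|^{2a}$, then $X=0$, and $B$ is multiplication by $ip_1(x,\nu)$. For $(-\Delta+\mathbf b\cdot\nabla+b_0)^a$ we have $p_1=ia|\xi|^{2a-2}\,\mathbf b\cdot\xi$, so $B=-a\,\mathbf b\cdot\nu$. In particular $B=0$ for $(-\Delta)^a$, as found in [G20]. The singularity of $|\xi|^{2a}$ at the origin is harmless: a bounded, compactly supported multiplier maps $H^{-N}$ to $H^N$ for all $N$, and so contributes nothing to (2).

As a check, take $a=1$ and $P=-\operatorname{div}(K\nabla)+\mathbf b\cdot\nabla$, with $K(x)$ a symmetric matrix. Let $Y$ be the tangential part of $K\nu$. The classical Green's formula, followed by integration by parts on $\Sigma$, gives $B=2Y+\operatorname{div}_\Sigma Y-\mathbf b\cdot\nu$. This agrees with (3). Indeed $X=2Y$ and $p_{\rm sub}=i\,\mathbf b\cdot\xi$, while $\operatorname{div}X=\operatorname{div}_\Sigma X$ because $\nu\cdot X=0$ and $\partial_\nu\nu=0$ in $U$.

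**Locality of $B$.** Formula (2) determines $B$ uniquely, since $u_0$ and $v_0$ can be arbitrary test functions on $\Sigma$. So (3) conflicts with the half-space symbol in [G20, (4.17)], which contains a nonlocal term when $s_0$ is not constant.

The source of that term is the computation of $I_3-I_3'$ in the proof of [G18, Theorem 4.1]. With $\langle D'\rangle=(1-\Delta_{x'})^{1/2}$, the expression
$$a\big(s_0\langle D'\rangle u_0,v_0\big)-a\big(s_0u_0,\langle D'\rangle v_0\big)=a\big([s_0,\langle D'\rangle]u_0,v_0\big)$$
is dropped there. The commutator has order zero, so this affects the description of $B$ but not its existence. The omitted operator has leading symbol
$$ia\sum_{j<n}\xi_j\langle\xi'\rangle^{-1}\partial_js_0 .$$
In the notation of [G20], $s_0=a_{nn}^a$, and this symbol is exactly the negative of the nonlocal term in [G20, (4.17)]. Some local terms of that formula also differ from (3); the case $a=1$ above agrees with (3).

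**The transmission condition.** It is remarked in [G18, §4] that evenness can be replaced by the $a$-transmission condition at $\Sigma$. This says that $p_j(x,-\xi)-(-1)^jp_j(x,\xi)$ vanishes to infinite order at $(x,\nu(x))$ for $x\in\Sigma$. Our proof covers this case as well.

Facts (F1)–(F4) are proved in [G15] in this generality. For $\tau<0$, relation (9) now holds up to coefficients vanishing to infinite order on $\Sigma$. So $A$ is an operator with symbol (5), plus two operators of the form $E=k(t)q(D_t)$. Here $q\in S^{2a}$, and $k\in C_c^\infty(\mathbb R)$ vanishes to infinite order at $0$.

For large $N$, the distribution $t^Nq(D_t)h$ has an integrable Fourier transform, so $Eh=(t^{-N}k)\,t^Nq(D_t)h$ is bounded. Also $t^{-N}\bar kh\in C_c^\infty(\mathbb R)$ for every $N\ge 0$. Hence $E^*h$ is a Schwartz function, and
$$\int_0^\infty Eh\cdot h\,dt=\langle q(D_t)h,\bar kh\rangle=\langle h,E^*h\rangle .$$
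Thus $I(E)=0$, and the Theorem holds unchanged.

## References

Theorem and equation numbers for [G18] and [G20] refer to the arXiv versions.

[A] N. Abatangelo, Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian, *Discrete Contin. Dyn. Syst.* 35 (2015), 5555–5607.

[BRW] B. Barrios, X. Ros-Oton, M. Weidner, Higher regularity in nonlocal free boundary problems, arXiv:2507.20581.

[DH] J. J. Duistermaat, L. Hörmander, Fourier integral operators II, *Acta Math.* 128 (1972), 183–269.

[E] G. Eskin, *Boundary Value Problems for Elliptic Pseudodifferential Equations*, Amer. Math. Soc., 1981.

[G15] G. Grubb, Fractional Laplacians on domains, a development of Hörmander's theory of $\mu$-transmission pseudodifferential operators, *Adv. Math.* 268 (2015), 478–528.

[G16] G. Grubb, Integration by parts and Pohozaev identities for space-dependent fractional-order operators, *J. Differential Equations* 261 (2016), 1835–1879.

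[G18] G. Grubb, Green's formula and a Dirichlet-to-Neumann operator for fractional-order pseudodifferential operators, *Comm. Partial Differential Equations* 43 (2018), 750–789; arXiv:1611.03024.

[G20] G. Grubb, Exact Green's formula for the fractional Laplacian and perturbations, *Math. Scand.* 126 (2020), 568–592; arXiv:1904.03648.

[G21] G. Grubb, Integration by parts for nonsymmetric fractional-order operators on a halfspace, *J. Math. Anal. Appl.* 499 (2021); arXiv:2012.13964.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[RS] X. Ros-Oton, J. Serra, The Pohozaev identity for the fractional Laplacian, *Arch. Ration. Mech. Anal.* 213 (2014), 587–628.

[RSV] X. Ros-Oton, J. Serra, E. Valdinoci, Pohozaev identities for anisotropic integrodifferential operators, *Comm. Partial Differential Equations* 42 (2017), 1290–1321.

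[S] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.
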